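\documentclass[10pt, a4paper]{amsart}
\usepackage{amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{scho}{Scholium}
\newtheorem*{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{claim}{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title{A Sharp Quadratic Criterion for Domination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dominated splittings are known to be characterized by the uniform exponential growth of a ratio of consecutive singular values.
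We prove that quadratic growth is enough: if the matrices of the cocycle have condition number at most $\kappa$, then a lower bound $Kn^2$ for that ratio at all large times $n$, with $K>\kappa+\kappa^{-1}-2$, forces domination.
We obtain the corresponding criterion for Anosov representations, and a superquadratic criterion for injective operators on Banach spaces.
An example shows that the exponent and the constant are optimal for every dimension, every index and every $\kappa$.
\end{abstract}

\maketitle

\section{Introduction}

Consider a \emph{linear cocycle}, that is, an automorphism of a vector bundle over a compact space.
An invariant splitting $E\oplus F$ is \emph{dominated} if, under iteration, the vectors of $E$ outgrow those of $F$ at a uniform exponential rate.
We refer to \cite{BDV} for the role of this notion in dynamics.

Domination can be detected without knowing the splitting.
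Call \emph{gap of index $i$} of a linear map the ratio $\sigma_i/\sigma_{i+1}$ of its $i$-th and $(i+1)$-th singular values.
Yoccoz \cite{Yoccoz} in dimension $2$, and Bochi and Gourmelon \cite{BG} in general, proved that a dominated splitting with $\dim E=i$ exists exactly when the gap of the $n$-th iterate grows exponentially with $n$, uniformly over the base.
Blumenthal and Morris \cite{BM} made this theorem quantitative and extended it to injective operators on Banach spaces.
Quas, Thieullen and Zarrabi \cite{QTZ} treated non-injective operators under an additional hypothesis.
The counterpart for groups, due to Kapovich, Leeb and Porti \cite{KLP} and to Bochi, Potrie and Sambarino \cite{BPS}, characterizes Anosov representations.
For special classes of cocycles there are also criteria in terms of periodic orbits \cite{Velozo, KP, Backes}.
In all these results an exponential rate is part of the hypothesis.

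Slower rates appear in the work of Gu\'eritaud, Guichard, Kassel and Wienhard \cite{GGKW}.
Extending a result of Floyd \cite{Floyd}, they construct boundary maps for representations of hyperbolic groups whose gap is at least quadratic in the word length; to get the Anosov property they assume exponential growth.
In negative curvature, on the other hand, slow rates are known to improve by themselves: a subexponentially distorted subgroup of a hyperbolic group is undistorted (an observation of Gromov, see \cite{Kapovich}).

\medskip

The purpose of this paper is to find the exact rate of growth of the gap that forces domination.

The main result is in Section~\ref{s.cocycles}.
If the one-step maps of a cocycle have condition number at most $\kappa$, and the gap of the $n$-th iterate is at least $Kn^2$ for all large $n$, where
$$
K>\kappa+\kappa^{-1}-2,
$$
then the cocycle is dominated.
In particular, any superquadratic growth is exponential.
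It is even enough to check the inequality on a finite range of times, which can be fixed without knowing the cocycle.

In Section~\ref{s.sets} we apply the same result to sets of matrices and to representations of groups.
In Section~\ref{s.banach} we show that the exponential rate in the theorem of Blumenthal and Morris can be replaced by any superquadratic one.
Finally, the example of Section~\ref{s.example} shows that the value $K=\kappa+\kappa^{-1}-2$ is never sufficient.

Our proofs establish that the gap is exponential; the splitting then comes from \cite{BG} or \cite{BM}.
The key point is that the product $\sigma_1\cdots\sigma_i$ is multiplicative along orbits up to a polynomial loss, whose degree we compute precisely.
Multiplicativity up to a constant is the ``fast invertibility'' of \cite{QTZ}, and the comparison of the norm of a long product with those of overlapping subproducts is in the spirit of the Avalanche Principle of Goldstein and Schlag \cite{GS}.

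\section{Quadratic Gaps for Cocycles}\label{s.cocycles}

Let $X$ be a compact Hausdorff space, and let $V$ be a continuous real vector bundle of rank $d$ over $X$, endowed with a continuous inner product.
Let $\cA$ be an automorphism of $V$ covering a homeomorphism $T$ of $X$.
We write $A^n(x)\colon V_x\to V_{T^nx}$ for the maps induced by $\cA^n$, and $A(x)=A^1(x)$.

The singular values of a linear map $M$ are denoted $\sigma_1(M)\ge\sigma_2(M)\ge\cdots$.
If $M$ is invertible, the largest is $\|M\|$, the smallest is $\m(M)=\|M^{-1}\|^{-1}$, and their quotient is the \emph{condition number} of $M$.
A sequence of non-negative numbers $u(n)$ \emph{decays exponentially} if $u(n)\le C\tau^n$ for some $C>0$ and $0<\tau<1$.

Fix $1\le i<d$.
A continuous invariant splitting $V=E\oplus F$ with $\dim E_x=i$ is \emph{dominated of index $i$} if
$\sup_x \|A^n(x)|F_x\|/\m(A^n(x)|E_x)$ decays exponentially.
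Put
$$
\rho(n)=\sup_{x\in X}\frac{\sigma_{i+1}(A^n(x))}{\sigma_i(A^n(x))}\,.
$$
The theorem of Bochi and Gourmelon \cite{BG} states that \emph{$\cA$ has a dominated splitting of index $i$ if and only if $\rho(n)$ decays exponentially.}

Throughout the paper, $\kappa>1$ is a real number and
$$
\beta=\kappa^{1/2}-\kappa^{-1/2},\qquad\text{so that}\qquad \beta^2=\kappa+\kappa^{-1}-2 .
$$

\begin{thm}\label{t.main}
Suppose that every $A(x)$ has condition number at most $\kappa$.
Then the following conditions are equivalent:
\begin{itemize}
\item[(a)] $\cA$ has a dominated splitting of index $i$.
\item[(b)] $\displaystyle \limsup_{n\to\infty}\, n^2\rho(n)<\beta^{-2}$.
\item[(c)] $\displaystyle \limsup_{N\to\infty}\,\frac{1}{\log N}\sum_{n=1}^N n\rho(n)<\beta^{-2}$.
\end{itemize}
\end{thm}

\begin{scho}
Given $d$, $i$, $\kappa$, $K>\beta^2$ and $N\ge1$, there are $N'$, $C$ and $\tau<1$ with the following property.
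If a cocycle as in Theorem~\ref{t.main} satisfies $\rho(n)\le 1/(Kn^2)$ for $N\le n\le N'$, then $\rho(n)\le C\tau^n$ for all $n$, and so it is dominated.
\end{scho}

\begin{rem}
Each of the conditions $\rho(n)=o(n^{-2})$ and $\sum n\rho(n)<\infty$ is therefore equivalent to domination.
These two conditions do not involve $\kappa$.
\end{rem}

\begin{rem}
Consider a cocycle over a flow such that $A^t(x)$ has condition number at most $e^{vt}$ for $t\ge0$, where $v>0$.
If its gap is at least $Kt^2$ for all large $t$, with $K>v^2$, then the gap grows exponentially.
Indeed, for the time-$h$ map we can take $\beta^2=4\sinh^2(vh/2)$, which is less than $Kh^2$ when $h$ is small.
\end{rem}

\subsection*{Proof}
We will deduce the theorem and the scholium from a statement about products of matrices.
A \emph{word} of length $n\ge 1$ is a sequence $(A_1,\ldots,A_n)$ in $\GL(d,\R)$, its \emph{product} is $A_n\cdots A_1$, and its \emph{subwords} are its blocks of consecutive entries.

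\begin{defn}
A family $\cW$ of words is \emph{hereditary} if it contains all the subwords of its elements.
\end{defn}

Let $m=\min(i,d-i)$. For $M\in\GL(d,\R)$ define
$$
r_k(M)=\frac{\sigma_{i+k}(M)}{\sigma_{i+1-k}(M)}\quad(1\le k\le m),\qquad r_{m+1}(M)=0 .
$$
Thus $1\ge r_1\ge\cdots\ge r_{m+1}$.
Multiplying $M$ by a matrix of condition number at most $\kappa$ changes each $r_k$ by a factor in $[\kappa^{-1},\kappa]$.
Given a family $\cW$, let $\rho_k(n)$ be the supremum of $r_k$ over the products of its words of length $n$ (zero if there are none).

\begin{prop}\label{p.words}
Let $\cW$ be a hereditary family of words whose entries have condition number at most $\kappa$. If
\begin{equation}\label{e.hyp}
\limsup_{N\to\infty}\frac{\beta^2}{\log N}\sum_{n=1}^N n\rho_1(n)<1,
\end{equation}
then $\rho_1(n)$ decays exponentially.
\end{prop}

The proof needs four lemmas. The first one is the source of the exponential decay.

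\begin{lemma}\label{l.doubling}
Let $u(n)\ge0$ be a bounded sequence, and let $C\ge1$, $a>0$. Assume that
$$
u(p+q)\le C(p+q)^a\,u(p)\,u(q)\quad\text{for all $p,q\ge1$},
$$
and that $\liminf n^au(n)=0$. Then $u(n)$ decays exponentially.
\end{lemma}

\begin{proof}
The sequence $v(n)=C(4n)^au(n)$ satisfies $v(2n)\le v(n)^2$.
Choose $n_0$ with $v(n_0)\le 1/2$.
Then $u(p)\le v(p)\le 2^{-p/n_0}$ whenever $p$ has the form $2^jn_0$.
Given $n>n_0$, take such a $p$ with $p<n\le 2p$.
We get $u(n)\le Cn^a\,2^{-n/(2n_0)}\sup u$.
\end{proof}

For a positive function $D$ of linear maps, set
$$
\chi_D(L,M,R)=\log\frac{D(LM)\,D(MR)}{D(LMR)\,D(M)}\,.
$$
This local quantity controls the failure of $D$ to be multiplicative.
Empty products are equal to the identity.

\begin{lemma}\label{l.telescope}
Let $A_1,\ldots,A_{p+q}$ be linear maps, and let $e(n)\ge0$ be numbers such that
$\chi_D(A_{t+1},\,A_t\cdots A_{s+1},\,A_s)\le e(t-s+1)$ for $1\le s\le t<p+q$. Then
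$$
\log\frac{D(A_{p+q}\cdots A_{p+1})\,D(A_p\cdots A_1)}{D(A_{p+q}\cdots A_1)\,D(\Id)}\le\sum_{n=1}^{p+q}n\,e(n).
$$
\end{lemma}

\begin{proof}
Let $f(s,t)=\log D(A_t\cdots A_{s+1})$.
The left hand side is equal to the telescoping sum
$$
\sum_{s=1}^p\ \sum_{t=p}^{p+q-1}\big[f(s,t+1)+f(s-1,t)-f(s-1,t+1)-f(s,t)\big].
$$
The term of index $(s,t)$ is at most $e(t-s+1)$, and there are at most $n$ terms with $t-s+1=n$.
\end{proof}

From now on, $d\times d$ matrices are written in blocks according to $\R^d=\R^i\oplus\R^{d-i}$.
The number $\beta$ enters through the next lemma.

\begin{lemma}\label{l.corner}
If $Z$ is block triangular and its singular values lie in $[\kappa^{-1/2},\kappa^{1/2}]$, then its off-diagonal blocks have norm at most $\beta$.
\end{lemma}

\begin{proof}
Transposing if necessary, assume $Z_{21}=0$.
By the singular value decomposition, $Z=c\,\Omega+H$, where $c=(\kappa^{1/2}+\kappa^{-1/2})/2$, $\Omega$ is orthogonal and $\|H\|\le\beta/2$.
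Hence $c\|\Omega_{21}\|\le\beta/2$.
Since $\Omega$ is orthogonal and $\Omega_{11}$ is square,
$\|\Omega_{12}\|^2=1-\sigma_i(\Omega_{11})^2=\|\Omega_{21}\|^2$.
So $\|Z_{12}\|\le c\|\Omega_{12}\|+\beta/2\le\beta$.
\end{proof}

Let $\Delta_j(M)=\sigma_1(M)\cdots\sigma_j(M)$, with $\Delta_0=1$.
This is the norm of the $j$-th exterior power of $M$, and in particular it is submultiplicative.
Here is the main estimate.

\begin{lemma}\label{l.main}
There is $C_0=C_0(d,\kappa)$ such that, if $L$, $M$, $R\in\GL(d,\R)$, if $L$ and $R$ have condition number at most $\kappa$, and if $1\le k\le m$, then
$$
|\chi_{\Delta_i}(L,M,R)|\le k\beta^2\sqrt{r_1(LM)\,r_1(MR)}+C_0\big(r_1(LM)^2+r_{k+1}(LM)\big).
$$
\end{lemma}

\begin{proof}
Write $\chi=\chi_{\Delta_i}(L,M,R)$ and $r=r_1(M)$.
The constants in $O(\cdot)$ will depend only on $d$ and $\kappa$.
It suffices to prove the inequality with the error term $O(r^2+r_{k+1}(M))$.
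Since $|\chi|\le i\log\kappa$, we may assume that $r$ is smaller than any given positive constant depending on $d$ and $\kappa$.

We begin with some normalizations that affect neither side.
Rescale $L$ and $R$ so that their singular values lie in $[\kappa^{-1/2},\kappa^{1/2}]$.
Absorbing orthogonal factors of $M$ into $L$ and $R$, assume that $M=\diag(U,S)$, where $U$ and $S$ are diagonal with entries $\sigma_1(M),\ldots,\sigma_i(M)$ and $\sigma_{i+1}(M),\ldots,\sigma_d(M)$.
Multiplying $L$ on the left and $R$ on the right by orthogonal matrices, assume that
$$
L=\begin{pmatrix}P&PY\\0&Q\end{pmatrix},\qquad
R=\begin{pmatrix}P'&0\\Y'P'&Q'\end{pmatrix}.
$$
The matrices $P$, $Q$, $P'$, $Q'$ and their inverses are blocks of $L^{\pm1}$ or $R^{\pm1}$, so they have norm at most $\kappa^{1/2}$.
The non-trivial off-diagonal blocks of $L^{-1}$ and $R^{-1}$ are $-YQ^{-1}$ and $-Q'^{-1}Y'$.
Lemma~\ref{l.corner} gives
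\begin{equation}\label{e.four}
\|PY\|,\quad\|YQ^{-1}\|,\quad\|Y'P'\|,\quad\|Q'^{-1}Y'\|\ \le\ \beta .
\end{equation}

\begin{claim}
$\chi=-\tr(U^{-1}YSY')+O(r^2)$.
\end{claim}

\begin{proof}[Proof of the claim]
Let $Z$ be a matrix such that $Z_{11}$ is invertible and the other three blocks have norm at most $\eta\,\m(Z_{11})$, where $\eta\le1$.
Write $Z=Z_0+H$ with $Z_0=\diag(Z_{11},0)$.
An $i\times i$ minor of $Z$ is a signed sum of products of a minor of $Z_0$ of order $i-l$ and a minor of $H$ of order $l$.
Such a product is at most $\Delta_{i-l}(Z_0)\|H\|^l=O(\eta^l)|\det Z_{11}|$ in absolute value.
The term with $l=0$ vanishes for every minor other than $\det Z_{11}$, so all these other minors are $O(\eta)|\det Z_{11}|$.
The $i\times i$ minors are the entries of the $i$-th exterior power of $Z$.
Bounding its norm from below by one entry and from above by the Hilbert--Schmidt norm, we obtain
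$$
\Delta_i(Z)=|\det Z_{11}|\,\big(1+O(\eta^2)\big).
$$
This applies, with $\eta=O(r)$, to $M$ and to the matrices
\begin{gather*}
LM=\begin{pmatrix}PU&PYS\\0&QS\end{pmatrix},\qquad
MR=\begin{pmatrix}UP'&0\\SY'P'&SQ'\end{pmatrix},\\
LMR=\begin{pmatrix}P(U+YSY')P'&PYSQ'\\QSY'P'&QSQ'\end{pmatrix}.
\end{gather*}
Therefore $\chi=-\log|\det(\Id+U^{-1}YSY')|+O(r^2)$.
The claim follows because $\|U^{-1}YSY'\|=O(r)$.
\end{proof}

Let $t=\tr(U^{-1}YSY')$. We factor this trace in two ways:
\begin{align*}
t&=\tr\big[(PU)^{-1}\cdot(PY)(SQ')(Q'^{-1}Y')\big]\\
&=\tr\big[(UP')^{-1}\cdot(YQ^{-1})(QS)(Y'P')\big].
\end{align*}
Von Neumann's inequality $|\tr(GH)|\le\sum_j\sigma_j(G)\sigma_j(H)$ for square matrices (see \cite{HJ}), applied to the first expression, and \eqref{e.four} yield
$$
|t|\le\beta^2\sum_{j=1}^m\frac{\sigma_j(SQ')}{\sigma_{i+1-j}(PU)}
\le k\beta^2\,\frac{\|SQ'\|}{\m(PU)}+O(r_{k+1}(M)).
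$$
For the last step, note that the $j$-th quotient is at most $\kappa\,r_j(M)$.
In the same way, the second expression yields
$|t|\le k\beta^2\|QS\|/\m(UP')+O(r_{k+1}(M))$.
The smaller of two positive numbers is at most their geometric mean, so
\begin{equation}\label{e.trace}
|t|\le k\beta^2\left(\frac{\|QS\|}{\m(PU)}\cdot\frac{\|SQ'\|}{\m(UP')}\right)^{1/2}+O(r_{k+1}(M)).
\end{equation}
Finally,
$$
LM=\begin{pmatrix}PU&0\\0&QS\end{pmatrix}\begin{pmatrix}\Id&U^{-1}YS\\0&\Id\end{pmatrix},\qquad
MR=\begin{pmatrix}\Id&0\\SY'U^{-1}&\Id\end{pmatrix}\begin{pmatrix}UP'&0\\0&SQ'\end{pmatrix},
$$
and the two unipotent factors are $\Id+O(r)$.
For $r\le1/\kappa$ we have $\|QS\|\le\m(PU)$ and $\|SQ'\|\le\m(UP')$.
Thus the two quotients in \eqref{e.trace}, which are $O(r)$, equal $r_1(LM)$ and $r_1(MR)$ up to factors $1+O(r)$.
Together with the claim, this proves the lemma.
\end{proof}

The factor $k$ in Lemma~\ref{l.main} will be compensated by considering $k$ ratios of singular values at once.

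\begin{proof}[Proof of Proposition~\ref{p.words}]
Fix $\delta<1$ larger than the left hand side of \eqref{e.hyp}.
That hypothesis implies $\liminf n^2\rho_1(n)<\infty$.
It also implies $n\rho_1(n)=O(\log n)$, so $\rho_1(n)\to0$ and
\begin{equation}\label{e.square}
\sum_{n=1}^Nn\rho_1(n)^2=o(\log N).
\end{equation}

We show by descending induction on $k$ that $\rho_k(n)$ decays exponentially.
This is trivial for $k=m+1$.
Let $1\le k\le m$ and assume it for $k+1$.
By Lemma~\ref{l.main} and heredity, every word of $\cW$ satisfies the hypothesis of Lemma~\ref{l.telescope} with $D=\Delta_i$ and
$$
e(n)=k\beta^2\rho_1(n)+C_0\big(\rho_1(n)^2+\rho_{k+1}(n)\big).
$$
By \eqref{e.hyp}, \eqref{e.square} and the induction hypothesis, there is $C\ge1$ such that
$\sum_{n\le N}ne(n)\le k\delta\log N+\log C$ for all $N\ge1$.
So, for every word $(A_1,\ldots,A_{p+q})$ in $\cW$,
\begin{equation}\label{e.almost}
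\Delta_i(A_{p+q}\cdots A_{p+1})\,\Delta_i(A_p\cdots A_1)\le C(p+q)^{k\delta}\,\Delta_i(A_{p+q}\cdots A_1).
\end{equation}

Let $u(n)\in[0,1]$ be the supremum, over the products of the words of length $n$ in $\cW$, of the function
$$
r_1r_2\cdots r_k=\frac{\Delta_{i+k}\,\Delta_{i-k}}{\Delta_i^2}\,.
$$
The numerator is submultiplicative and the denominator is controlled by \eqref{e.almost}, whence
$$
u(p+q)\le C^2(p+q)^{2k\delta}\,u(p)\,u(q).
$$
Moreover $\rho_k(n)^k\le u(n)\le\rho_1(n)^k$.
Since $\delta<1$, the upper bound gives $\liminf n^{2k\delta}u(n)=0$.
By Lemma~\ref{l.doubling}, $u(n)$ decays exponentially, and hence so does $\rho_k(n)$.
The case $k=1$ is the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
By \cite{BG}, (a) implies (b), and clearly (b) implies (c).
Assume (c).
Identify each fibre isometrically with $\R^d$; no continuity is required.
The words $(A(x),A(Tx),\ldots,A(T^{n-1}x))$ form a hereditary family for which $\rho_1=\rho$.
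By Proposition~\ref{p.words}, $\rho(n)$ decays exponentially, and \cite{BG} gives (a).
\end{proof}

\begin{proof}[Proof of the Scholium]
Let $\cW$ consist of all the words whose entries have condition number at most $\kappa$ and whose subwords of each length $n\ge N$ have products with $r_1\le1/(Kn^2)$.
This family depends only on $d$, $i$, $\kappa$, $K$, $N$.
It is hereditary and satisfies \eqref{e.hyp}, so $\rho_1(n)\le C\tau^n$ for some $C$ and $\tau<1$.
Choose $N'\ge N$ such that $\kappa C\tau^n\le 1/(K(n+1)^2)$ for all $n\ge N'$.

Take a cocycle as in the statement.
Its words of length at most $N'$ belong to $\cW$.
If its words of length at most $n$ belong to $\cW$, where $n\ge N'$, then those of length $n+1$ have products with $r_1\le\kappa C\tau^n\le1/(K(n+1)^2)$, so they belong to $\cW$ as well.
By induction all its words are in $\cW$, and $\rho(n)\le C\tau^n$.
\end{proof}

\section{Dominated Sets and Representations}\label{s.sets}

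A compact set $\Sigma\subset\GL(d,\R)$ is \emph{dominated of index $i$} if the gap of the products of $n$ elements of $\Sigma$ grows uniformly exponentially with $n$.
It is shown in \cite{BG} that this is equivalent to the existence of a strictly invariant multicone of index $i$.
Applying Proposition~\ref{p.words} to the family of all words with entries in $\Sigma$, we get:

\begin{cor}
Suppose that the elements of $\Sigma$ have condition number at most $\kappa$, and let $K>\beta^2$.
If for every large $n$ all the products of $n$ elements of $\Sigma$ satisfy $\sigma_i/\sigma_{i+1}\ge Kn^2$, then $\Sigma$ is dominated of index $i$.
\end{cor}

Now let $\Gamma$ be an infinite group with a finite symmetric generating set, let $|\gamma|$ denote word length, and let $\phi\colon\Gamma\to\GL(d,\R)$ be a representation.
Put
$$
g(\gamma)=\log\frac{\sigma_i(\phi(\gamma))}{\sigma_{i+1}(\phi(\gamma))}\,.
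$$
By \cite{KLP, BPS}, \emph{the group $\Gamma$ is word-hyperbolic and $\phi$ is $P_i$-Anosov if and only if $g(\gamma)\ge c|\gamma|-C$ for some $c,C>0$ and all $\gamma$.}

\begin{thm}\label{t.anosov}
Suppose that the images of the generators have condition number at most $\kappa$.
Then the following conditions are equivalent:
\begin{itemize}
\item[(a)] $\Gamma$ is word-hyperbolic and $\phi$ is $P_i$-Anosov.
\item[(b)] $\displaystyle\liminf_{|\gamma|\to\infty}\big(g(\gamma)-2\log|\gamma|\big)>\log(\kappa+\kappa^{-1}-2)$.
\end{itemize}
\end{thm}

\begin{rem}
For word-hyperbolic $\Gamma$, it is proved in \cite[Theorem~1.1]{GGKW} that a bound $g(\gamma)\ge2\log|\gamma|-C$ gives continuous equivariant boundary maps.
Theorem~\ref{t.anosov} shows that the same bound with a better additive constant already gives the Anosov property, with no assumption on the group.
\end{rem}

\subsection*{Proof}
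By the result quoted above, (a) implies (b).
Conversely, assume (b), and let $\cW$ be the family of the words $(\phi(s_1),\ldots,\phi(s_n))$, where the $s_j$ are generators and $|s_n\cdots s_1|=n$.
It is hereditary, because subwords of geodesic words are geodesic.
We have $\rho_1(n)=\max_{|\gamma|=n}e^{-g(\gamma)}$, so $\limsup\beta^2n^2\rho_1(n)<1$ and \eqref{e.hyp} holds.
By Proposition~\ref{p.words}, $g(\gamma)\ge c|\gamma|-C$ for some $c,C>0$, which gives (a). \qed

\section{Operator Cocycles}\label{s.banach}

In this section $V$ is a real Banach space of dimension greater than $i$, possibly infinite.
Let $T$ be a homeomorphism of a compact space $X$, and let $x\mapsto A(x)$ be a norm-continuous family of injective bounded operators on $V$.
Write $A^n(x)=A(T^{n-1}x)\cdots A(x)$.
A dominated splitting of index $i$ is defined as before, except that the closed subspaces $F_x$ are only required to satisfy $A(x)F_x\subset F_{Tx}$.

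Singular values are replaced by the \emph{Gelfand numbers}
$$
c_j(M)=\inf\big\{\|M|F\| \,;\ F\subset V\text{ closed of codimension }j-1\big\}.
$$
They are non-increasing in $j$, $1$-Lipschitz in $M$, positive if $M$ is injective, and satisfy $c_j(LMR)\le\|L\|\,c_j(M)\,\|R\|$.
Put
$$
\eps(n)=\sup_{x\in X}\frac{\max\{c_{i+1}(A^n(x)),\,c_{i+1}(A^n(Tx))\}}{c_i(A^{n+1}(x))}\,.
$$
Blumenthal and Morris \cite[Theorem~2]{BM} proved that \emph{there is a dominated splitting of index $i$ if and only if $\eps(n)$ decays exponentially.}

\begin{thm}\label{t.banach}
The cocycle $(T,A)$ has a dominated splitting of index $i$ if and only if $n^2\eps(n)\to0$.
\end{thm}

\subsection*{Proof}
As a substitute for $\Delta_j$ we use, following \cite{GQ}, the continuous function
$$
D_j(M)=\sup\big|\det\big(\varphi_a(Mv_b)\big)_{1\le a,b\le j}\big|,\qquad D_0=1,
$$
where the vectors $v_b$ and the functionals $\varphi_a$ range over the unit balls of $V$ and $V^*$.
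It is positive when $M$ is injective and $j\le\dim V$.
Facts like the following are standard (compare \cite{GQ, BM}), and we prove them in the form we need.
The operator $\hat M$ is the maximal volume approximation of \cite{GT}.

\begin{lemma}\label{l.volumes}
Let $M$ be an injective bounded operator and let $1\le j\le\dim V$.
With implicit constants depending only on $j$:
\begin{itemize}
\item[(i)] $D_j(LM)\le D_j(L)D_j(M)$ for every bounded operator $L$.
\item[(ii)] $c_j(M)\lesssim D_j(M)/D_{j-1}(M)\lesssim c_j(M)$.
\item[(iii)] If $j<\dim V$, there is an operator $\hat M$ of rank $j$ with $\|M-\hat M\|\lesssim c_{j+1}(M)$, such that every $w$ in its image has the form $Mv$ with $\|v\|\lesssim\|w\|/c_j(M)$.
\item[(iv)] If $\|M'-M\|\le\eta\,c_j(M)$ with $\eta\le1$, then $|D_j(M')/D_j(M)-1|\lesssim\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
Given $v_1,\ldots,v_j$, take an Auerbach basis $(e_c)$ of a $j$-dimensional space containing the $Mv_b$, and extend the dual functionals $e_c^*$ to $V$ with norm $1$.
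The matrix $(\varphi_a(LMv_b))$ is the product of $(\varphi_a(Le_c))$ and $(e_c^*(Mv_b))$.
This proves (i).

Let $G=(\varphi_a(Mv_b))$, and let $F$ be closed of codimension $j-1$.
There is a vector $w=\sum t_bv_b\in F$ with $\max|t_b|=1$.
Replacing by $w$ a vector $v_b$ with $|t_b|=1$ does not change $|\det G|$.
Expanding along that column, we find $|\det G|\le j^2\|M|F\|\,D_{j-1}(M)$.
This is the second inequality in (ii).

Now let $j<\dim V$, choose the $v_b$ and $\varphi_a$ so that $|\det G|\ge D_j(M)/2$, and define
$$
\hat Mv=\sum_{a,b}(G^{-1})_{ba}\,\varphi_a(Mv)\,Mv_b .
$$
The image of $\hat M$ is the span of the $Mv_b$.
By the Schur complement formula, $\varphi((M-\hat M)v)\det G$ is the determinant of order $j+1$ obtained by adjoining $v$ to the $v_b$ and $\varphi$ to the $\varphi_a$.
Hence
$$
c_{j+1}(M)\le\|M-\hat M\|\le2D_{j+1}(M)/D_j(M).
$$
As $c_1=D_1$, this completes (ii), and also gives the first estimate in (iii).
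If $w=\sum t_bMv_b$ then $(t_b)=G^{-1}(\varphi_a(w))$.
By Cramer's rule the entries of $G^{-1}$ are at most $2D_{j-1}(M)/D_j(M)\lesssim1/c_j(M)$ in absolute value, and (iii) follows.

Finally, expanding the determinant of a sum,
$$
|D_j(M')-D_j(M)|\lesssim\sum_{l=1}^jD_{j-l}(M)\,\|M'-M\|^l .
$$
By (ii) we have $D_{j-l}(M)\,c_j(M)^l\lesssim D_j(M)$, which gives (iv).
\end{proof}

In view of \cite{BM}, it suffices to assume $n^2\eps(n)\to0$ and to prove that $\eps(n)$ decays exponentially.
After rescaling, $\|A(x)\|\le1$ for all $x$.
Implicit constants may now depend on the cocycle, but not on points or times.
We always take $\hat M$ of rank $i$.

\begin{claim}
For large $n$ and all $x$, we have $c_i(A^{n+1}(x))\gtrsim c_i(A^n(x))$.
\end{claim}

\begin{proof}
Let $E_n(y)$ be the image of $\hat M$, where $M=A^n(T^{-n}y)$.
With $R=A(T^{-n-1}y)$, every $w\in E_{n+1}(y)$ has the form $MRv$, where $\|v\|\lesssim\|w\|/c_i(MR)$.
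So its distance to $E_n(y)$ is at most $\|(M-\hat M)Rv\|\lesssim\eps(n)\|w\|$.
Let $\eta_N=\sum_{n\ge N}\eps(n)$, which tends to $0$.
Iterating the last estimate we see that, for large $N$ and $n\ge N$, every unit vector of $E_n(y)$ is within $O(\eta_N)$ of $E_N(y)$.

Consider unit vectors $w_l\in E_{n_l}(y_l)$, with $n_l\to\infty$.
Let us show that they form a relatively compact sequence.
Fix a large $N$ and put $M_l=A^N(T^{-N}y_l)$.
For large $l$, the vector $w_l$ is within $O(\eta_N)$ of some $M_lv_l$ with $\|v_l\|\lesssim1/c_i(M_l)$.
The compact set $A^N(X)$ has a finite subset that is $\theta$-dense in it, where $\theta=\eps(N)\min_xc_i(A^N(x))>0$.
If $M$ belongs to this subset and $\|M_l-M\|\le\theta$, then
$$
\|M_l-\hat M\|\lesssim\theta+c_{i+1}(M_l)\lesssim\eps(N)\,c_i(M_l).
$$
So $w_l$ is within $O(\eta_N)$ of the image of $\hat M$.
Thus all but finitely many $w_l$ are within $O(\eta_N)$ of a single finite-dimensional space.
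Since $N$ is arbitrarily large, the sequence is totally bounded.

As $A(X)$ is a compact set of injective operators, it follows that $A(y_l)w_l$ cannot tend to $0$.
In other words, $\|A(y)w\|\gtrsim\|w\|$ for all large $n$, all $y$ and all $w\in E_n(y)$.
With $M=A^n(T^{-n}y)$, Lemma~\ref{l.volumes}(iii) now gives $\|A(y)Mv\|\gtrsim c_i(M)\|v\|$ on the $i$-dimensional space $M^{-1}(E_n(y))$.
That space meets every subspace of codimension $i-1$ non-trivially, so $c_i(A(y)M)\gtrsim c_i(M)$.
\end{proof}

Let $R=A(x)$, $M=A^n(Tx)$ and $L=A(T^{n+1}x)$, with $n$ large.
By the claim,
$$
\|M-\hat M\|\lesssim\eps(n)\,c_i(MR)\lesssim\eps(n)\,c_i(LMR).
$$
Moreover $c_i(LMR)$ is the smallest of the $i$-th Gelfand numbers of $M$, $LM$, $MR$ and $LMR$.
By Lemma~\ref{l.volumes}(iv), replacing $M$ by $\hat M$ multiplies the value of $D_i$ at each of these four operators by $1+O(\eps(n))$.
Writing $\hat M=\sum_{c=1}^i\psi_c(\cdot)\,w_c$, we have
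$$
\det\big(\varphi_a(L\hat MRv_b)\big)=\det\big(\varphi_a(Lw_c)\big)\,\det\big(\psi_c(Rv_b)\big).
$$
So $D_i(L\hat MR)$ is a function of $L$ times a function of $R$, and therefore $\chi_{D_i}(L,\hat M,R)=0$.
We conclude that $\chi_{D_i}(L,M,R)=O(\eps(n))$.
For each of the finitely many remaining values $n\ge0$, this quantity is a continuous function of $x$, hence bounded.

Lemma~\ref{l.telescope} thus applies with $e(n)=o(n^{-2})$, and gives
\begin{equation}\label{e.almostB}
D_i(A^q(T^px))\,D_i(A^p(x))\lesssim(p+q)^{1/2}\,D_i(A^{p+q}(x)).
\end{equation}
Let $u(n)$ be the supremum of $D_{i+1}D_{i-1}/D_i^2$ over the operators $A^n(x)$.
By Lemma~\ref{l.volumes}(ii) it is comparable to the supremum of $c_{i+1}/c_i$, so $u(n)\lesssim\eps(n)$.
By Lemma~\ref{l.volumes}(i) and \eqref{e.almostB}, $u(p+q)\lesssim(p+q)\,u(p)\,u(q)$.
Lemma~\ref{l.doubling} shows that $u(n)$ decays exponentially.

To return to $\eps(n)$, let $M$ be either $A^n(x)$ or $A^n(Tx)$.
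Inequality \eqref{e.almostB} with $q=1$ or $p=1$ gives $D_i(A^{n+1}(x))\gtrsim n^{-1/2}D_i(M)$, while $D_{i-1}(A^{n+1}(x))\lesssim D_{i-1}(M)$.
So $c_i(A^{n+1}(x))\gtrsim n^{-1/2}c_i(M)$, and $\eps(n)\lesssim n^{1/2}u(n)$ decays exponentially.
Theorem~\ref{t.banach} is proved. \qed

\section{An example}\label{s.example}

The threshold in Theorem~\ref{t.main} is attained by a constant cocycle.

\begin{thm}\label{t.example}
For all $1\le i<d$ and $\kappa>1$ there is $A\in\GL(d,\R)$, of condition number $\kappa$, such that
$$
\beta^2n^2+1<\frac{\sigma_i(A^n)}{\sigma_{i+1}(A^n)}<\beta^2n^2+2\quad\text{for all $n\ge1$.}
$$
In particular, the constant cocycle $A$ has no dominated splitting of index $i$.
\end{thm}

\begin{proof}
Let
$$
J=\begin{pmatrix}1&\beta\\0&1\end{pmatrix},\qquad
A=\diag\big(\kappa^{1/2}\,\Id_{i-1},\ J,\ \kappa^{-1/2}\,\Id_{d-i-1}\big).
$$
The singular values of $J^n$ are $s_n>1$ and $s_n^{-1}$, where $s_n^2+s_n^{-2}=\beta^2n^2+2$.
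In particular $s_1=\kappa^{1/2}$, so $A$ has condition number $\kappa$.
Since $s_n\le s_1^n=\kappa^{n/2}$, we have $\sigma_i(A^n)=s_n$ and $\sigma_{i+1}(A^n)=s_n^{-1}$.
Their ratio is $\beta^2n^2+2-s_n^{-2}$.
It does not grow exponentially, so by \cite{BG} there is no dominated splitting of index $i$.
\end{proof}

Hence the strict inequalities in conditions (b) and (c) of Theorem~\ref{t.main} cannot be made weak, and one cannot take $K=\beta^2$ in the scholium or in the corollary.
The representation $n\mapsto J^n$ of $\Z$ shows that the constant in Theorem~\ref{t.anosov} is optimal for $d=2$.
Finally, the constant cocycle $J$ has $n^2\eps(n)\to\beta^{-2}$, which is as small as we wish when $\kappa$ is large.
So the limit $0$ in Theorem~\ref{t.banach} cannot be replaced by any positive bound independent of the cocycle.

\end{document}
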